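# Trivial subquotients of lattices modulo prime powers and related congruences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime and $m$ a positive integer. Ichino and Prasanna found nontrivial irreducible representations of $\mathrm{GL}_n$ with the following property when $p\ge n$: whichever stable lattices are chosen in them, the trivial module $\mathbb Z/p^m\mathbb Z$ is a subquotient of the direct sum of their reductions modulo $p^m$. We prove that such representations exist for every prime and every split reductive group other than a torus. For $\mathrm{GL}_n$ we show that $2^m-1$ explicit twisted symmetric powers suffice for every $p$, and that for $\mathrm{GL}_2$ no smaller number of irreducible representations suffices. The congruence behind the explicit construction also gives
$$\sum_{I\subseteq\{1,\dots,m\}}(-1)^{|I|+k_I}A_{k_I}(x)\equiv0\pmod{p^m},\qquad k_I=(p-1)\sum_{i\in I}p^{2i-2},$$
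where $A_k(x)=\sum_j\binom kj^2\binom{k+j}j^2x^j$.

*2020 Mathematics Subject Classification.* Primary 20G05, 11A07; Secondary 11B65.

## 1. Introduction

Let $p$ be a prime, and put $R_m=\mathbb Z/p^m\mathbb Z$ for $m=1,2,3,\dots$. Let $G$ be a split reductive group over $\mathbb Z_p$, and let $V$ be a finite-dimensional representation of $G_{\mathbb Q_p}$. A *stable lattice* in $V$ is a $\mathbb Z_p$-lattice on which the group scheme $G$ acts. All our modules are modules over group schemes, that is, comodules over their coordinate rings. We say that $R_m$ *occurs* in a $G_{R_m}$-module if that module has a subquotient which is free of rank one over $R_m$ and has trivial action.

Over $\mathbb Q_p$, a direct sum of nontrivial irreducible representations has no trivial subquotient. Modulo $p$ it may have one, and this does not depend on the lattices used in the reduction. For $m\ge2$, composition factors no longer decide whether $R_m$ occurs.

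Ichino and Prasanna met this question while studying a $p$-adic differential equation on a Siegel modular variety. In [IP1] they treated the finite group $\mathrm{GL}_2(R_m)$ for odd $p$, by means of a supercongruence whose proof was later simplified by Gonzalez [Go]. In [IP2] they showed, for the group scheme $\mathrm{GL}_n$, that $R_m$ occurs in the sum of the reductions of $2^m-1$ particular lattices of harmonic polynomials, with highest weights $(k,0,\dots,0,-k)$. They also proved that these lattices may be replaced by arbitrary stable lattices, provided that $p\ge n$ [IP2, Theorem 4.1]. The restriction comes from a multiplicity-one theorem in characteristic $p$.

This leaves the problem of realizing $R_m$ independently of the lattices when $p<n$, and for groups other than $\mathrm{GL}_n$. Our first theorem solves it in all cases.

**Theorem 1.1.** *Let $p$ be any prime, let $G$ be a split reductive group over $\mathbb Z_p$ which is not a torus, and let $m$ and $B$ be positive integers. Then there are irreducible representations $V_1,\dots,V_N$ of $G_{\mathbb Q_p}$, not necessarily distinct and each of dimension greater than $B$, such that $R_m$ occurs in*
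$$\bigoplus_{i=1}^N\Lambda_i/p^m\Lambda_i\tag{1.1}$$
*for every choice of stable lattices $\Lambda_i\subset V_i$.*

*Remark* 1.1. Tori must be excluded, since a nontrivial character of a split torus has no zero weight. The same conclusion for the finite group $G(R_m)$ follows by taking points.

No decomposition numbers are needed for Theorem 1.1. It comes from a congruence for characters, which are the same for all lattices. We write $V_\lambda$ for the irreducible representation over $\mathbb Q_p$ with highest weight $\lambda$. Its character $\chi_\lambda$ is an element of the coordinate ring over $\mathbb Z_p$, on which the group acts by right translation.

**Theorem 1.2.** *Let $H$ be a split, simply connected, almost simple group over $\mathbb Z_p$, and let $m$ and $B$ be positive integers. Then there are a finite set $\Sigma$ of dominant weights in the root lattice, with $\dim V_\lambda>B$ for all $\lambda\in\Sigma$, and integers $n_0\not\equiv0\pmod p$ and $n_\lambda$ $(\lambda\in\Sigma)$, such that the image of*
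$$n_0+\sum_{\lambda\in\Sigma}n_\lambda\chi_\lambda\tag{1.2}$$
*in $R_m[H]$ lies in a finite submodule with no trivial composition factor.*

*Remark* 1.2. A simple model for (1.2) is the function $\operatorname{tr}(g)^{2k}$ on $\mathrm{SL}_2$, with $p=2$ and $k=2^m-1$. It contains the trivial character $\binom{2k}k/(k+1)$ times, which is an odd number. Its component of weight zero under right translation is $\binom{2k}k(g_{11}g_{22})^k$, which vanishes modulo $2^m$.

For $\mathrm{GL}_n$ we can be explicit. Put
$$S_k=\operatorname{Sym}^{nk}(\mathbb Q_p^n)\otimes{\det}^{-k}\qquad(k=0,1,2,\dots).$$
Given integers $e_1,\dots,e_m$ with
$$e_1\ge0\quad\text{and}\quad e_{i+1}\ge e_i+2\ \ (1\le i<m),\tag{1.3}$$
we set
$$k_I=(p-1)\sum_{i\in I}p^{e_i}\qquad\text{for } I\subseteq\{1,\dots,m\}.$$

**Theorem 1.3.** *Let $p$ be any prime, let $m\ge1$, and let $G=\mathrm{GL}_n$ with $n\ge2$.*

(i) *Assume* (1.3). *For every choice of stable lattices $\Lambda_I\subset S_{k_I}$, the module $R_m$ occurs in $\bigoplus_{I\ne\emptyset}\Lambda_I/p^m\Lambda_I$.*

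(ii) *Suppose that $R_m$ occurs in* (1.1) *for some stable lattices in nontrivial irreducible representations $V_1,\dots,V_N$. If $n=2$, or if each $V_i$ is one of the $S_k$, then at least $2^m-1$ of the $V_i$ are pairwise non-isomorphic.*

*Remark* 1.3. Part (i) uses as many summands as [IP2], in different representations, and has no restriction on $p$. Part (ii) shows that the number $2^m-1$ in [IP2] is the least possible for $\mathrm{GL}_2$.

For an $n\times n$ matrix $g=(g_{ij})$ of indeterminates, define
$$f_k(g)=\frac1{(\det g)^k}\,[x_1^k\cdots x_n^k]\prod_{j=1}^n\Big(\sum_{i=1}^ng_{ij}x_i\Big)^k\in\mathbb Z[\mathrm{GL}_n],\tag{1.4}$$
where the brackets denote a coefficient. Theorem 1.3(i) rests on the next congruence.

**Theorem 1.4.** *Let $p$ be any prime and assume* (1.3). *Then*
$$\sum_{I\subseteq\{1,\dots,m\}}(-1)^{|I|}f_{k_I}(g)\equiv0\pmod{p^m}.\tag{1.5}$$

*Remark* 1.4. (i) The case $m=1$, $e_1=0$ is an identity of Glynn [Gl]. Our passage to higher powers of $p$ adapts the method used by Samol and van Straten [SS] and by Mellit and Vlasenko [MV] to prove Dwork congruences for constant terms.

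(ii) The gaps in (1.3) cannot be dropped in general. The linear forms $x_1+x_2$, $x_2+x_3$, $x_3+tx_1$ give
$$f_k=(1+t)^{-k}\sum_j\binom kj^3t^j=1+(k^3-k)t+\cdots.$$
For $(e_1,e_2)=(0,1)$, the coefficient of $t$ on the left of (1.5) is then $-3p$ modulo $p^2$.

**Corollary 1.1.** *Assume* (1.3). *The Apéry polynomials $A_k(x)=\sum_{j=0}^k\binom kj^2\binom{k+j}j^2x^j$ satisfy*
$$\sum_{I\subseteq\{1,\dots,m\}}(-1)^{|I|+k_I}A_{k_I}(x)\equiv0\pmod{p^m}.\tag{1.6}$$

*Proof.* We insert a parameter into Straub's representation [St] of the Apéry numbers. The linear forms
$$x_1+x_2+x_3,\quad x_1+x_2,\quad x_3+x_4,\quad tx_2+x_3+x_4$$
have determinant $-t$, and for them the coefficient in (1.4) is
$$\sum_j\binom kj^2\binom{2k-j}k^2t^j=t^kA_k(1/t).$$
Thus $f_k=(-1)^kA_k(1/t)$, and (1.6) follows from (1.5). $\square$

Theorems 1.1 and 1.2 are proved in Section 2, and Theorems 1.3 and 1.4 in Section 3. Section 4 records two questions that we do not settle.

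## 2. Proofs of Theorems 1.1 and 1.2

For a nonzero integer vector $\nu$, let $v_p(\nu)$ be the least $p$-adic valuation of its entries.

**Lemma 2.1.** *Let $f$ be a Laurent polynomial in several variables over a commutative ring without $\mathbb Z$-torsion. If $\nu\ne0$ and $v_p(\nu)\le e$, then the coefficient of $x^\nu$ in $f^{p^e}$ is divisible by $p^{e-v_p(\nu)}$.*

*Proof.* Call the coefficient $a$. Applying $x_j\,\partial/\partial x_j$ to $f^{p^e}$ shows that $p^e\mid\nu_ja$ for every $j$. $\square$

The following criterion is due to Ichino and Prasanna [IP2, Lemma 2.3 and the proof of Lemma 4.2].

**Lemma 2.2.** *The module $R_m$ occurs in a $G_{R_m}$-module $M$ if and only if there are $v\in M$ and $\ell\in\operatorname{Hom}_{R_m}(M,R_m)$ such that $\ell(gv)=1$ in $R_m[G]$.*

*Proof.* Given $v$ and $\ell$, the map $w\mapsto\ell(gw)$ from $M$ to $R_m[G]$ is equivariant, and its image contains the constants.

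Conversely, let a submodule $M'$ of $M$ map onto the trivial module $R_m$. As $R_m$ is self-injective, this map extends to a linear form $\ell$ on $M$. Take any $v\in M'$ with $\ell(v)=1$. $\square$

Now let $H$ be as in Theorem 1.2. Write $A=\mathbb Z_p[H]$, let $\Delta$ be its comultiplication, and use bars for reduction modulo $p$. The matrix coefficients of a module which is free of rank $d$ span a submodule of the coordinate ring. This *coefficient space* contains the trace, and it is a quotient of the sum of $d$ copies of the module.

For an $H_{\mathbb F_p}$-module $E$, let $E^{(a)}$ be its $a$th Frobenius twist. It is obtained by raising the entries of the matrix of $E$ to the power $p^a$.

**Lemma 2.3.** *Let $D$ be a finitely generated submodule of $A$, and let $\chi\in D$. For $i=0,\dots,L$, let $E_i$ be a finite-dimensional submodule of $\bar A$, let $\phi_i\in A$ satisfy $\bar\phi_i\in E_i$, and let $r_i\ge m$ be an integer. Then the image of $\chi\prod_i\phi_i^{p^{r_i}}$ in $A/p^mA$ lies in a finite submodule $\mathcal F$, each of whose composition factors is a composition factor of*
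$$D/pD\otimes\bigotimes_{i=0}^L\big(\operatorname{Sym}^{p^{s_i}}E_i\big)^{(r_i-s_i)}\tag{2.1}$$
*for some integers $s_i\ge0$ with $s_0+\cdots+s_L<m$.*

*Proof.* We use a filtration modelled on the Verschiebung filtration of Witt vectors. First fix $i$ and omit it from the notation. Let $x_1,\dots,x_d\in A$ lift a basis of $E$. For $0\le s\le m$ and a multi-index $\beta$ with $|\beta|=p^s$, put
$$z(s,\beta)=p^s\,(x^\beta)^{p^{r-s}}.$$

Let $C$ be a commutative $\mathbb Z_p$-algebra, and suppose that $f\in A\otimes C$ satisfies $f\equiv\sum_{|\beta|=p^s}x^\beta\otimes c_\beta\pmod p$. We claim that
$$p^sf^{p^{r-s}}\equiv\sum_{|\beta|=p^s}z(s,\beta)\otimes c_\beta^{p^{r-s}}+\sum_{s<s'<m}\ \sum_{|\beta'|=p^{s'}}z(s',\beta')\otimes c'_{\beta'}\pmod{p^m}\tag{2.2}$$
for some $c'_{\beta'}\in C$.

Modulo $p^{r+1}$, the left side depends only on $f$ modulo $p$. So we may assume that $f=\sum x^\beta\otimes c_\beta$ and expand by the multinomial theorem. Consider the term with exponent vector $a=(a_\beta)$, where $|a|=p^{r-s}$, and write $v_p(a)=r-s-t$. By Lemma 2.1 its multinomial coefficient is divisible by $p^t$. Its monomial in the $x_j$ has the form $(x^{\beta'})^{p^{r-s-t}}$ with $|\beta'|=p^{s+t}$. The terms with $t=0$ are the pure powers, and they give the first sum in (2.2). The other terms either belong to the second sum or vanish modulo $p^m$. This proves the claim.

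Restore the index $i$. Let $\mathcal F^t$ be the $\mathbb Z_p$-span in $A/p^mA$ of the products
$$\delta\prod_{i=0}^Lz_i(s_i,\beta_i)\qquad(\delta\in D,\ \ s_0+\cdots+s_L\ge t).\tag{2.3}$$
Then $\mathcal F^m=0$. Also $p\mathcal F^t\subseteq\mathcal F^{t+1}$, because $pz(s,\beta)=z(s+1,p\beta)$ for $s<m$. By (2.2) with $C=\mathbb Z_p$, $s=0$ and $f=\phi_i$, the given product lies in $\mathcal F=\mathcal F^0$.

Next take $C=A$ and $f=\Delta(x^\beta)$ in (2.2). Here $f\equiv\sum_\gamma x^\gamma\otimes c_{\gamma\beta}\pmod p$, where $(\bar c_{\gamma\beta})$ is the matrix of $\operatorname{Sym}^{p^s}E$ in its monomial basis. Since $\Delta$ is a ring homomorphism, (2.2) shows that each $\mathcal F^t$ is a submodule. When $\sum s_i=t$, it also shows that sending $\delta\otimes\bigotimes_ix^{\beta_i}$ to (2.3) defines a homomorphism of modules from (2.1) to $\mathcal F^t/\mathcal F^{t+1}$. The images of these homomorphisms span $\mathcal F^t/\mathcal F^{t+1}$, which proves the lemma. $\square$

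*Proof of Theorem* 1.2. Let $X$ be the weight lattice, $W$ the Weyl group, and $\rho$ half the sum of the positive roots. Fix a $W$-invariant Euclidean norm. We identify $\mathbb Z[X]^W$ with the subring of $A$ spanned over $\mathbb Z$ by the $\chi_\lambda$. Let $L(\lambda)$ be the simple $H_{\mathbb F_p}$-module with highest weight $\lambda$. We use two standard results.

(a) *Steinberg's tensor product theorem* [J, II.3.16–3.17]. If $\mu$ and $\nu$ are dominant and $\langle\mu,\alpha^\vee\rangle<p^a$ for all simple roots $\alpha$, then $L(\mu)\otimes L(\nu)^{(a)}\cong L(\mu+p^a\nu)$.

(b) *Brauer's formula* [J, II.5.8]. For $\xi\in X$ put
$$\chi(\xi)=\frac{\sum_{w\in W}\det(w)e^{w(\xi+\rho)}}{\sum_{w\in W}\det(w)e^{w\rho}}.$$
This is either $0$ or $\pm\chi_\lambda$ with $\lambda+\rho\in W(\xi+\rho)$. If $F=\sum F_\mu e^\mu$ is $W$-invariant, then $\chi(\xi)F=\sum_\mu F_\mu\,\chi(\xi+\mu)$.

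Choose a nonzero dominant weight $\omega$ of least norm. Every nonzero element of $X$ has norm at least $|\omega|$. Dominant weights have nonnegative inner products, so $\omega$ is a fundamental weight.

Let $\kappa$ be the sum of the positive roots not orthogonal to $\omega$. The stabilizer $W_\omega$ fixes $\kappa$, and $(\kappa,\omega)>0$. Hence $\kappa=c\omega$ for a positive integer $c$. The longest element of $W_\omega$ sends $\rho$ to $\kappa-\rho$. As $-\rho\in W\rho$, it follows that
$$\rho-\kappa\in W\rho.\tag{2.4}$$

Define $\phi,\psi\in\mathbb Z[X]^W$ by
$$\phi=\operatorname{ch}L\big((p-1)\omega\big),\qquad\psi=\sum_{\eta\in W\omega}e^{-\eta}.$$
Put $L=2m-1$. Take $q=p^r$ with $r\ge m$ and $q\ge c$, and set
$$F=\Big(\psi^{p^L}\prod_{i=0}^{L-1}\phi^{p^i}\Big)^q=\sum_\mu F_\mu e^\mu,\qquad\Theta=\chi_{(q-c)\omega}\,F.\tag{2.5}$$
We shall show that for large $r$ the function $\Theta$ is congruent modulo $p^m$ to an expression (1.2) with the required properties.

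(i) We first expand $\Theta$ in characters. Modulo the root lattice, every weight of $\Theta$ is congruent to
$$(q-c)\omega+q(p^L-1)\omega-qp^L\omega=-\kappa.$$
So only characters $\chi_\lambda$ with $\lambda$ in the root lattice appear. By (b),
$$\Theta=\sum_\mu F_\mu\,\chi(q\omega+\mu-\kappa).$$

Since $F$ is a $p^r$th power, Lemma 2.1 gives $p^m\mid F_\mu$ unless $\mu\in p^{r-m+1}X$. If $\mu\in p^{r-m+1}X$ and $\mu\ne-q\omega$, then (2.4) yields
$$|q\omega+\mu-\kappa+\rho|\ge p^{r-m+1}|\omega|-|\rho|.$$
Only finitely many $V_\lambda$ have dimension at most $B$. For large $r$, therefore, each such term is zero or a multiple of some $\chi_\lambda$ with $\dim V_\lambda>B$.

The term with $\mu=-q\omega$ is the constant $n_0=\pm F_{-q\omega}$, again by (2.4). Modulo $p$, raising to the $p$th power sends $\sum a_\nu e^\nu$ to $\sum a_\nu e^{p\nu}$. Hence $F_{-q\omega}$ is congruent modulo $p$ to the number of solutions of
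$$\omega+\nu_0+p\nu_1+\cdots+p^{L-1}\nu_{L-1}=p^L\eta.$$
Here $\eta\in W\omega$, and the $\nu_i$ are weights of $L((p-1)\omega)$, counted with multiplicity. We have $|\nu_i|\le(p-1)|\omega|$ and $|\eta|=|\omega|$, so equality must hold in the triangle inequality. This forces $\nu_i=(p-1)\omega$ for all $i$, and $\eta=\omega$. The highest weight has multiplicity one, so $n_0\equiv\pm1\pmod p$.

(ii) It remains to place $\Theta$ modulo $p^m$ in a finite submodule with no trivial composition factor. Formal characters determine composition factors, and traces are additive. Hence $\bar\phi$ is the trace of $L((p-1)\omega)$. We apply Lemma 2.3 with $r_i=r+i$ and the following data:

- $\chi=\chi_{(q-c)\omega}$, and $D$ is the coefficient space of a stable lattice in $V_{(q-c)\omega}$;
- for $i<L$, we take $\phi_i=\phi$, and $E_i$ is the coefficient space of $L((p-1)\omega)$;
- $\phi_L=\psi$, and $E_L$ is any finite-dimensional submodule containing $\bar\psi$.

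Consider one of the modules (2.1). The intervals $[i-s_i,i]$ with $s_i>0$ together contain at most $2\sum s_i\le2m-2$ integers. So some $j\in\{0,\dots,L-1\}$ lies in none of them. Then $s_j=0$, and $i-s_i>j$ for all $i>j$. Thus (2.1) has the form
$$M'\otimes E_j^{(r+j)}\otimes (M'')^{(r+j+1)},$$
where $M'$ is the product of $D/pD$ and the factors with $i<j$. Every weight of $M'$ has norm at most
$$(q-c)|\omega|+\sum_{i<j}qp^i(p-1)|\omega|=(p^{r+j}-c)|\omega|<p^{r+j}|\omega|.\tag{2.6}$$

Let $L(\mu')$ and $L(\mu'')$ be composition factors of $M'$ and $M''$. Suppose that $\langle\mu',\alpha^\vee\rangle\ge p^{r+j}$ for some simple root $\alpha$. Then $\mu'$ is the sum of a dominant weight and $p^{r+j}$ times a fundamental weight, so $|\mu'|\ge p^{r+j}|\omega|$. This contradicts (2.6). Also $\langle(p-1)\omega,\alpha^\vee\rangle<p$ for all simple $\alpha$. Applying (a) twice, we obtain
$$L(\mu')\otimes L\big((p-1)\omega\big)^{(r+j)}\otimes L(\mu'')^{(r+j+1)}\cong L\big(\mu'+p^{r+j}(p-1)\omega+p^{r+j+1}\mu''\big).$$
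This simple module is nontrivial. Since $E_j$ is a sum of copies of $L((p-1)\omega)$, the module (2.1) has no trivial composition factor. Neither does $\mathcal F$, and Theorem 1.2 follows. $\square$

*Proof of Theorem* 1.1. Let $H'$ be a simple factor of the adjoint group of $G$, and let $H$ be its simply connected cover. The maps $G\to H'$ and $H\to H'$ are faithfully flat, so $\mathbb F_p[H']$ injects into $\mathbb F_p[G]$ and into $\mathbb F_p[H]$. Consequently
$$\mathbb Q_p[H']\cap\mathbb Z_p[G]=\mathbb Z_p[H']=\mathbb Q_p[H']\cap\mathbb Z_p[H].\tag{2.7}$$

Take $\Sigma$ from Theorem 1.2, and let $\mathcal F$ be the submodule given there. Each $V_\lambda$ with $\lambda\in\Sigma$ is an irreducible representation of $H'$, and hence of $G$. By (2.7), the three groups have the same stable lattices in it.

First choose one stable lattice $\Lambda_\lambda$ for each $\lambda\in\Sigma$. Put $d_\lambda=\dim V_\lambda$ and
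$$M=\bigoplus_{\lambda\in\Sigma}(\Lambda_\lambda/p^m\Lambda_\lambda)^{\oplus d_\lambda}.$$
Let $\mathcal C\subseteq R_m[H]$ be the sum of the coefficient spaces of the modules $\Lambda_\lambda/p^m\Lambda_\lambda$. It is a quotient of $M$, and it contains $\chi_\lambda$ for all $\lambda\in\Sigma$. Since $n_0$ is a unit, $\mathcal C+\mathcal F$ contains the constants $R_m$. These meet $\mathcal F$ only in $0$, because $\mathcal F$ has no trivial composition factor. So $R_m$ embeds in $(\mathcal C+\mathcal F)/\mathcal F$, which is a quotient of $M$.

By Lemma 2.2, some matrix coefficient of $M$ equals $1$ in $R_m[H]$. By (2.7) it equals $1$ in $R_m[H']$, and hence in $R_m[G]$. A second application of Lemma 2.2 shows that $R_m$ occurs in $M$ as a $G_{R_m}$-module.

Finally, $V_\lambda$ has only finitely many stable lattices up to scaling. To see this, fix one of them, $\Lambda^0$. By Burnside's theorem, the $\mathbb Z_p$-algebra generated by the action of $\operatorname{Lie}(H)$ contains $p^b\operatorname{End}(\Lambda^0)$ for some $b$. Hence any stable lattice contained in $\Lambda^0$ but not in $p\Lambda^0$ contains $p^b\Lambda^0$.

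Let $t_\lambda$ be the number of classes of stable lattices in $V_\lambda$. Form the list $V_1,\dots,V_N$ by taking each $V_\lambda$ exactly $t_\lambda d_\lambda$ times. However the $\Lambda_i$ are chosen, $d_\lambda$ of those in $V_\lambda$ lie in one class. So (1.1) has a direct summand of the form $M$, and $R_m$ occurs in it. $\square$

## 3. Proofs of Theorems 1.3 and 1.4

*Proof of Theorem* 1.4. Put
$$\Phi=\frac{\prod_{j=1}^n\sum_{i=1}^ng_{ij}x_i}{x_1\cdots x_n\det g},$$
so that $f_k$ is the constant term of $\Phi^k$ with respect to $x$.

The component of top degree in $\mathbb F_p[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$ is spanned by $(x_1\cdots x_n)^{p-1}$. The group $\mathrm{GL}_n$ acts on this line by a character, and restriction to the diagonal torus shows that the character is $\det^{p-1}$. This gives Glynn's identity
$$f_{p-1}\equiv1\pmod p.\tag{3.1}$$

Write
$$1-\Phi^{(p-1)p^{e_i}}=\sum_\nu h_i(\nu)x^\nu.$$
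If $h_i(\nu)\ne0$, then the entries of $\nu$ have sum $0$ and are all at least $-(p-1)p^{e_i}$. By (3.1) we have $p\mid h_i(0)$. The left side of (1.5) is
$$\sum_{\nu_1+\cdots+\nu_m=0}h_1(\nu_1)\cdots h_m(\nu_m).$$
We show that each nonzero term of this sum is divisible by $p^m$.

Put $\sigma_i=\nu_1+\cdots+\nu_i$ and $\sigma_0=0$. Cut $\{1,\dots,m\}$ into blocks $[a,b]$ such that $\sigma_{a-1}=\sigma_b=0$ and $\sigma_i\ne0$ for $a\le i<b$. It suffices to prove that
$$p^{b-a+1}\mid h_a(\nu_a)\cdots h_b(\nu_b)\tag{3.2}$$
for each block. If $a=b$, then $\nu_a=0$ and (3.2) holds.

Suppose that $a\le i<b$. The vector $\sigma_i$ is nonzero, its entries have sum $0$, and they all exceed $-p^{e_i+1}$. So it has a negative entry, and that entry is not divisible by $p^{e_i+1}$. Since $\sigma_i=-(\nu_{i+1}+\cdots+\nu_b)$, we can assign to $i$ an index $j\in(i,b]$ with $\nu_j\ne0$ and
$$v_p(\nu_j)\le e_i\le e_j-2(j-i).$$
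If $t_j\geq 1$ indices $i$ are assigned to the same $j$, then one of them has $j-i\ge t_j$, and Lemma 2.1 gives $p^{2t_j}\mid h_j(\nu_j)$. For $a<b$ we have $\sum_j2t_j=2(b-a)\ge b-a+1$. This proves (3.2). $\square$

*Proof of Theorem* 1.3(i). Realize $S_k$ on the homogeneous polynomials of degree $nk$, with $gx_j=\sum_ig_{ij}x_i$ and the twist by $\det^{-k}$. Its zero weight space is the line spanned by $(x_1\cdots x_n)^k$.

A stable lattice is the direct sum of its weight spaces. Let $v_I$ generate the zero weight space of $\Lambda_I$. Let $\ell_I:\Lambda_I\to\mathbb Z_p$ send $v_I$ to $1$ and vanish on the other weight spaces. Then $\ell_I(gv_I)=f_{k_I}(g)$, whatever the lattice. Since $f_0=1$, Theorem 1.4 gives
$$\sum_{I\ne\emptyset}(-1)^{|I|-1}\ell_I(gv_I)\equiv1\pmod{p^m},$$
and Lemma 2.2 applies. $\square$

The lower bound needs two lemmas on binomial coefficients.

**Lemma 3.1.** *Let $d$ be a power of $p$.*

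(i) *If $k,j\ge0$, $0\le u<d$ and $0\le v<d/2$, then*
$$\binom{(dk+u)+(dj+v)}{2(dj+v)}\equiv\binom{k+j}{2j}\binom{u+v}{2v}\pmod p.$$

(ii) *The functions $u\mapsto\binom{u+v}{2v}$ with $0\le v<d/2$ span the space of all functions $\{0,\dots,d-1\}\to\mathbb F_p$ that are invariant under $u\mapsto d-1-u$.*

*Proof.* (i) For $u+v<d$ this is Lucas' theorem. Otherwise $0\le u+v-d<2v<d$, and Lucas' theorem shows that both sides vanish.

(ii) As $2v<d$, the residue of $\binom y{2v}$ modulo $p$ depends only on $y$ modulo $d$. Hence
$$\binom{d-1-u+v}{2v}\equiv\binom{v-u-1}{2v}=\binom{u+v}{2v}\pmod p,$$
so these functions are invariant. Their values for $0\le u,v<d/2$ form a triangular matrix with ones on the diagonal, so they span. $\square$

**Lemma 3.2.** *Let*
$$D_k(z)=\sum_{j=0}^k\binom kj\binom{k+j}jz^j=\sum_{j=0}^k\binom{k+j}{2j}\binom{2j}jz^j.$$
*Suppose that a finite sum $\sum_{k\ge0}c_kD_k(z)$ with integer coefficients $c_k$ vanishes modulo $p^m$, and that $p\nmid c_0$. Then $p\nmid c_k$ for at least $2^m$ values of $k$.*

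*Proof.* Comparing coefficients, we obtain
$$\sum_kc_k\binom{k+j}{2j}\equiv0\pmod p\qquad\text{whenever }p^m\nmid\binom{2j}j.\tag{3.3}$$

Let $K=\{k:p\nmid c_k\}$, and suppose that $|K|<2^m$. Write all $k\in K$ with the same number of base-$p$ digits $k^{[0]},\dots,k^{[s]}$, taking $s$ so large that $k^{[s]}=0$ for all of them. Let $K_0$ consist of those $k\in K$ whose digits all lie in $\{0,p-1\}$. Then $0\in K_0$.

For $k\in K_0$ and $0\le i<s$, let $w_i(k)$ be $0$ if $k^{[i]}=k^{[i+1]}$ and $1$ otherwise. These bits determine $k$. Starting from $K_0$, repeatedly choose a bit that is not constant on the current set, and keep the smaller of the two parts that it defines. After at most $m-1$ steps a single element $k^*$ remains. So there is a set $T$ with $|T|\le m-1$ such that the bits $w_i$ $(i\in T)$ distinguish $k^*$ from every other element of $K_0$.

Divide the digit positions into consecutive blocks by joining $i$ to $i+1$ exactly when $i\in T$. If the block $b$ has length $l_b$, put $d_b=p^{l_b}$, and let $u_b(k)\in[0,d_b)$ be the number formed by the digits of $k$ in that block. Define $\theta(k)=1$ if
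$$u_b(k)\in\{u_b(k^*),\ d_b-1-u_b(k^*)\}\quad\text{for every block }b,$$
and $\theta(k)=0$ otherwise. If $k\in K$ and $\theta(k)=1$, then $k\in K_0$ and $w_i(k)=w_i(k^*)$ for all $i\in T$. Hence $k=k^*$.

By Lemma 3.1(ii), $\theta$ is an $\mathbb F_p$-linear combination of products
$$\prod_b\binom{u_b(k)+v_b}{2v_b}\qquad(0\le v_b<d_b/2).$$
By Lemma 3.1(i), such a product is congruent to $\binom{k+j}{2j}$, where $j$ is the integer whose digit blocks are the $v_b$. In the addition $j+j$ no carry leaves a block, so there are at most $\sum_b(l_b-1)=|T|<m$ carries. Kummer's theorem gives $p^m\nmid\binom{2j}j$. Therefore (3.3) yields
$$c_{k^*}=\sum_{k\in K}c_k\theta(k)\equiv0\pmod p,$$
which contradicts $k^*\in K$. $\square$

*Proof of Theorem* 1.3(ii). By Lemma 2.2, there are vectors $v_i$ and linear forms $\ell_i$ with $\sum_i\ell_i(gv_i)=1$ in $R_m[\mathrm{GL}_n]$. Take the component of this identity that has weight zero for both left and right translation by the diagonal torus.

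Only those $V_i$ having a zero weight contribute. For $n=2$, the irreducible representations with a zero weight are exactly the $S_k$. So under either hypothesis each contribution is a multiple of some $f_k$ with $k\geq 1$. Thus
$$\sum_{k\ge1}c_kf_k\equiv1\pmod{p^m},$$
where the $c_k$ are integers and $c_k=0$ unless $S_k$ is among the $V_i$.

Specialize (1.4) to the linear forms
$$x_1+x_2,\quad z(x_1+x_2)+x_2,\quad x_3,\ \dots,\ x_n,$$
which have determinant $1$. Then
$$f_k=\sum_j\binom kjz^j\,[x_1^kx_2^j](x_1+x_2)^{k+j}=D_k(z).$$
Lemma 3.2, with $c_0=-1$, shows that $c_k\ne0$ for at least $2^m-1$ positive integers $k$. $\square$

## 4. Some related questions

Theorem 1.3(i) removes the condition $p\ge n$ by changing the representations. We do not know whether the change is needed.

**Question 4.1.** Let $p<n$. Does $R_m$ occur for every choice of stable lattices in the particular representations of highest weights $(k,0,\dots,0,-k)$ used in [IP2]?

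The proof of Theorem 1.1 uses traces, and so it repeats each representation many times. Theorem 1.3(i) needs no repetition.

**Question 4.2.** Can the representations in Theorem 1.1 always be taken pairwise non-isomorphic? What is the least possible $N$ when $G$ is almost simple of rank at least two and $B=1$?
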